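\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\hull}[1]{\langle #1 \rangle}
\newcommand{\Gb}{\overline{\Gamma}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Toric Hilbert Schemes in Four Variables are Connected}
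\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The toric Hilbert scheme is the parameter space for Arnold's
  $A$-graded algebras.  It is irreducible for algebras with three
  generators and can be reducible for algebras with four.  We prove
  that it is connected for every positive grading of a polynomial ring
  in four variables, and in particular for every monomial curve in
  affine four-space.
\end{abstract}

\maketitle

\section{Introduction}

Arnold~\cite{Arnold} asked for a description of the graded commutative
algebras that are generated in prescribed degrees $a_1,\dotsc,a_n$ and
have the same Hilbert function as the monomial curve with these
exponents.  For three generators, he and Korkina, Post and
Roelofs~\cite{KPR} showed that every such algebra is a degeneration of
the coordinate ring of the curve.  For four generators this fails, and
the algebras can have moduli~\cite[Theorem~10.4]{Sturmfels}.  We show
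that every algebra with four generators can nevertheless be reached
from the curve by a sequence of deformations and degenerations.

To state the result, fix a sublattice $L \subseteq \ZZ^n$ and grade $S
:= \kk[x_1,\dotsc,x_n]$ by $\ZZ^n/L$.  The grading is positive if $L
\cap \NN^n = \{0\}$.  The toric Hilbert scheme $H_L$, constructed in
\cite{PeevaStillman, HaimanSturmfels}, parametrizes the homogeneous
ideals $I$ such that $\dim_\kk (S/I)_d = 1$ whenever $S_d \neq 0$.  It
is projective when the grading is positive, and it always contains the
lattice ideal $I_L$.  Arnold's algebras correspond to the case in which
$L$ is the kernel of the matrix $[a_1 \; \dotsb \; a_n]$.  We prove:

\begin{theorem}
  \label{t:main}
  For every sublattice $L \subseteq \ZZ^4$ with $L \cap \NN^4 = \{0\}$,
  the toric Hilbert scheme $H_L$ is connected.  Moreover, any two of
  its closed points are joined by a chain of rational curves.
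\end{theorem}

\noindent
This settles the connectedness problem of \cite{MT1} and
\cite[\S1]{SST} in four variables.  By \cite[Theorem~3.1]{MT1}, it also
shows that the flip graph of any four positive integers is connected.

The known cases of this problem come from irreducibility.  When $L$ has
rank two, $H_L$ is smooth and irreducible \cite{GasharovPeeva,
PeevaStillman, MT2}.  The new case of Theorem~\ref{t:main} is rank
three, where $H_L$ is already reducible for $[1\;3\;4\;7]$.  Some
restriction on $L$ is necessary, because Santos~\cite{Santos} has
constructed a disconnected toric Hilbert scheme in $26$ variables.  For
other Hilbert functions, Cid-Ruiz~\cite{CidRuiz} has disconnected
examples in five variables.  The closest positive result in rank three
is the theorem of Azaola and Santos~\cite{AzaolaSantos} that the
triangulations of a configuration of corank three are connected by
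bistellar flips.  Triangulations record only the radicals of the
monomial ideals on $H_L$, and in our situation there are just four
radicals.

We connect monomial ideals by flips, which are the binomial curves of
Maclagan and Thomas~\cite[\S2]{MT1}.  Chains of binomial curves ending
at a lexicographically extremal ideal are used in
\cite[\S3]{MaclaganSmith} to connect multigraded Hilbert schemes in two
variables, and our chains also end at a lexicographic ideal.  They are
built in four steps:
\begin{itemize}
\item[\textbf{(i)}] We find lexicographically improving flips for
  lattices of finite index in $\ZZ^3$.
\item[\textbf{(ii)}] We set one of the four variables equal to $1$, and
  prove a gluing property for the standard monomials that this
  localization forgets.
\item[\textbf{(iii)}] We use the gluing property to produce flips that
  do not change the localization.
\item[\textbf{(iv)}] We use these auxiliary flips to lift the flips from
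  the first step.
\end{itemize}
All four steps are combinatorial and independent of the field.  Their
common language is set up in \S\ref{s:flips}.

The first step occupies \S\ref{s:three}.  A monomial ideal on $H_L$ need
not come from a term order, so the relation ``this generator prevents
that one from being flipped'' may have cycles.  In three variables, an
extremal choice avoids them.  We also show that, in three variables, the
relations for pure powers cannot all oppose a given weight vector.

The second step, in \S\ref{s:gluing}, uses the latter fact to divide the
four variables into two pairs.  For a suitable division, the standard
monomials behave as though the exponents in one pair were the two ends
of an interval.  This makes many questions about flips planar.

The third step, in \S\ref{s:free}, is the heart of the argument.  When a
flip is blocked, we pass to a larger candidate, and we must show that
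this process never returns to its starting point.  The last step and
the proof of Theorem~\ref{t:main} are in \S\ref{s:connected}.

Our gluing property is specific to four variables, so the following
questions remain open.  Is $H_L$ connected for every lattice of rank
three?  In particular, is it connected for every monomial curve in
$\PP^4$?

\subsection*{Conventions}
The field $\kk$ is algebraically closed, of any characteristic;
connectedness over other fields follows by base change.  We have $0 \in
\NN$.  Inequalities and minima of vectors are taken coordinatewise.  We
write $u = u^+ - u^-$, where $u^+, u^- \in \NN^n$ have disjoint support,
and $\ee_k$ is a standard basis vector.

\section{Staircases and Flips}
\label{s:flips}

In this section, we describe the monomial ideals on $H_L$ as rules for
choosing a lattice point in a polytope, and we give a criterion for two
of them to lie on a rational curve.

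A \define{staircase} for $L \subseteq \ZZ^n$ is a downward closed set
$\Gamma \subseteq \NN^n$ such that each $q \in \NN^n$ is congruent
modulo $L$ to exactly one element $s(q) \in \Gamma$.  Staircases are the
sets of standard exponents of the monomial ideals on $H_L$.  Fix a
staircase $\Gamma$.  A nonzero $u \in L$ is \define{positive} if $u^-
\in \Gamma$.  Since $u^+$ and $u^-$ are congruent, we have
\begin{equation}
  \label{eq:P} \tag{P}
  u^+ \not\leq p \quad \text{for all positive $u$ and all $p \in \Gamma$.}
\end{equation}
In particular, $u$ and $-u$ are never both positive.  If $q \in \NN^n
\setminus \Gamma$, then $u = q - s(q)$ is a positive vector with $u^+
\leq q$.

As in integer programming, we identify the monomials of one degree with
the lattice points of a polyhedron.  A \define{polytope} is a nonempty
set $P(b) := \{ p \in L : p \geq b \}$ with $b \in \ZZ^n$; it may be
infinite if the grading is not positive.  Its \define{winner} is the
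unique $p \in P(b)$ with $p - b \in \Gamma$.  Winners commute with
translation by $L$.  If $b \leq b'$ and the winner of $P(b)$ lies in
$P(b')$, then it also wins $P(b')$.  For a finite set $F \subseteq L$,
set $\hull{F} := P(\min F)$.  We say that $p$ \define{beats} $q$ if $q -
p$ is positive or, equivalently, if $p \neq q$ and $p$ wins
$\hull{p,q}$.  The winner of a polytope beats all of its other points.

\begin{example}
  Beating need not be transitive.  Let $L$ be the kernel of the map
  $\ZZ^3 \to \ZZ/14\ZZ$ given by $(1,9,11)$.  As in \cite{CMT}, the
  exponents of the divisors of $x^3$, $y^3$, $z^3$ and $xyz$ form a
  staircase.  The vectors $(1,2,-3)$, $(-3,1,2)$ and $(2,-3,1)$ are all
  positive, and their sum is zero. \hfill $\diamond$
\end{example}

An \define{obstacle} for a positive vector $u$ is a nonzero $a \in L$
such that $0$ wins $\hull{0,a,u}$ and $a$ beats $u$.  Both $a$ and $u -
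a$ are then positive.  A \define{flip} is a positive vector $u$ with
$u^- \neq 0$ that has no obstacle.  The next result is a version of the
wall ideal construction in \cite[\S2]{MT1}.

\begin{proposition}
  \label{p:flip}
  Let $u$ be a flip of $\Gamma$.  For $p \in \Gamma$, set $k(p) := \max
  \{ k : p + ku \geq 0 \}$.  The set $\Gamma' := \{ p + k(p)u : p \in
  \Gamma \}$ is a staircase, and the points of $H_L$ given by $\Gamma$
  and $\Gamma'$ lie on a rational curve.
\end{proposition}

\begin{proof}
  By \eqref{eq:P}, the set $\NN^n \cap (p + \ZZ u)$ is the string $p,
  p+u, \dotsc, p + k(p)u$.  We claim that the union $\Sigma$ of these
  strings is downward closed.  Let $q = p + ku \in \Sigma$ with $q_m >
  0$.  If $p_m > 0$, then $q - \ee_m$ lies on the string of $p - \ee_m$.
  Otherwise $u_m > 0$ and $k \geq 1$, and it suffices to show that $q' :=
  p + u - \ee_m$ lies in $\Gamma$.  If it does not, set $a := s(q') +
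  \ee_m - p$.  We have $a_m > 0$, the polytope $P(-p)$ contains $a$ and
  $u$ and is won by $0$, and $u - a = q' - s(q')$ is positive.  Thus $a$
  is an obstacle, which is a contradiction.

  Each degree $d$ contains one string.  For $[\alpha:\beta] \in \PP^1$,
  let $\varphi_d$ be the nonzero linear form on $S_d$ that sends
  $\xx^{p+ku}$ to $\alpha^{k(p)-k} \beta^k$ and kills the monomials off
  the string.  By the claim, the set of $q$ of degree $d$ with $q +
  \ee_m \in \Sigma$ is either empty or the whole string of degree $d$.
  Hence $f \mapsto \varphi_{d + \deg x_m}(x_m f)$ is a scalar multiple of
  $\varphi_d$, and $\bigoplus_d \ker \varphi_d$ is an ideal.  We obtain a
  morphism $\PP^1 \to H_L$ that takes $[1:0]$ to $\Gamma$ and $[0:1]$ to
  $\Gamma'$.
\end{proof}

We say that $\Gamma'$ is obtained by flipping $u$.  This removes exactly
the elements $p \geq u^-$ from $\Gamma$, and every element that it adds
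is at least $u^+$.

\section{Three Variables}
\label{s:three}

Throughout this section, $\Gamma$ is a staircase for a lattice of rank
three in $\ZZ^3$, and the coordinates are called $x,y,z$.  These
staircases are the $G$-graphs of Nakamura~\cite{Nakamura}.  Since
$\Gamma$ is finite, the coordinates of positive vectors are bounded
below.  We begin with a restriction on the relations for pure powers.

\begin{lemma}
  \label{l:pure}
  For each $w \in \RR_{>0}^3$, there is a coordinate $m$ such that $w
  \cdot u \geq 0$ for every positive vector $u$ whose coordinates other
  than the $m$th are at most $0$.
\end{lemma}

\begin{proof}
  Otherwise there are positive vectors
  \[
  g_1 = (\alpha,-j,-k), \qquad g_2 = (-i,\beta,-k'), \qquad
  g_3 = (-i',-j',\gamma)
  \]
  of negative weight with $i,i',j,j',k,k' \geq 0$.  Choose each to have
  the least weight among the positive vectors of its form.  By
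  \eqref{eq:P}, we have $\alpha > i,i'$ and $\beta > j,j'$ and $\gamma >
  k,k'$.

  We repeatedly use the following rule.  Suppose that $\rho$ is
  positive, $\rho_m \leq 0$, and the other two coordinates of $\rho$ are
  nonnegative.  Because $g_m^+ \not\leq \rho^-$, the $m$th coordinate of
  $\rho + g_m$ exceeds $0$.  Because $\rho^+ \not\leq g_m^-$, so does a
  second coordinate.  Moreover $(\rho + g_m)^- \leq g_m^-$, so $\rho +
  g_m$ is positive.  The weights of positive vectors are bounded below,
  so iterating the rule shows that no positive vector of negative weight
  has two nonnegative coordinates.

  Set $\sigma := g_1 + g_2 + g_3$.  If $\sigma_x \geq 0$, then $\sigma^-
  \leq g_1^-$, so $\sigma$ is positive.  The previous paragraph gives
  $\sigma_y, \sigma_z < 0$, which contradicts the choice of $g_1$.  By
  symmetry, all three coordinates of $\sigma$ are negative.  Hence
  $(-g_1-g_2)^- \leq g_3^-$, and the points $0$, $g_1$, $g_1+g_2$ beat
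  one another cyclically.  The winner of $\hull{0,g_1,g_1+g_2}$
  therefore lies in none of $\hull{g_1,g_1+g_2}$, $\hull{0,g_1+g_2}$ and
  $\hull{0,g_1}$.  In other words, it belongs to the finite set
  \[
  B := \{ r \in L : 0 \leq r_x < \alpha - i, \;\; -j \leq r_y < 0, \;\;
  -k-k' \leq r_z < -k \} \, .
  \]

  Given $r \in B$, set $r' := r - \sigma$.  The first two coordinates of
  $g_1 + g_2 - r$ exceed $0$ and its third lies in $(-k',0]$, so this
  vector is positive.  Applying the rule with $g_3$ gives $-r'$.  Its
  first coordinate is negative, so $r'_y < 0$.  Applying the rule with
  $g_1$ gives $g_1 - r'$.  Its second coordinate is negative, so $r'_z <
  -k$.  Applying the rule with $g_2$ gives $g_1 + g_2 - r'$.  Its third
  coordinate is negative, so $r'_x < \alpha - i$.  Thus $B - \sigma
  \subseteq B$, which is impossible for a nonempty finite set.
\end{proof}

A positive vector is \define{descending} if its first nonzero coordinate
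is negative.  The following is the main result of this section.

\begin{proposition}
  \label{p:three}
  If $\Gamma$ has a descending vector, then it has a descending flip.
\end{proposition}

\begin{proof}
  Assume that every descending vector has an obstacle.  Set $\nu(u) :=
  (-u_x,u_z)$ and order these pairs lexicographically.  A descending
  vector with $u_x = 0$ has $u_z > 0$, because $u^+ \neq 0$.  Hence
  $\nu(u) > (0,0)$ for all descending $u$.  Say that $u$ \emph{splits} if
  it has an obstacle $a$ such that $a$ and $u - a$ are both descending.
  A descending vector that minimizes $\nu$ does not split.  Let $\ell$ be
  the lexicographically smallest descending vector that does not split.

  For each obstacle $a$ of $\ell$, exactly one of $a$ and $\ell - a$ is
  descending.  Call that one $\mu$, call the other $\delta$, and choose
  $a$ to minimize $\nu(\mu)$.  Since $\mu$ is lexicographically smaller
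  than $\ell$, it splits.  Write $\mu = u_1 + u_2$, where $u_1$ and $u_2$
  are descending and $0$ wins $\Pi := \hull{0,u_1,\mu}$.  Set $f_1 :=
  \delta + u_1 = \ell - u_2$ and $f_2 := \delta + u_2 = \ell - u_1$.  By
  the choice of $a$, none of $u_1$, $f_1$, $f_2$ is an obstacle for
  $\ell$.  The points $f_1$ and $f_2$ are nonzero and beat $\ell$, so
  neither lies together with $\ell$ in a polytope won by $0$.  Note that
  $f_{1x}, f_{2x} \geq \ell_x \geq \mu_x$.

  We have $0 \leq \delta_x \leq -\mu_x$, while \eqref{eq:P} gives
  $\delta^+ \not\leq -\min\{0,u_1,\mu\}$.  The rest of the proof treats
  $y$ and $z$ alike, so we may assume that the inequality fails in the
  $y$-coordinate.  This means that $\delta_y, f_{1y}, \ell_y > 0$.  If
  $\delta_z \geq 0$, then $f_1$ and $\ell$ lie in $\Pi$, so in fact
  $\delta_z < 0$.  Since $f_1 \notin \hull{0,\ell}$, we have $f_{1z} <
  \min(0,\ell_z)$, that is, $u_{1z} < -\delta_z$ and $u_{2z} > 0$.  Now
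  $u_1^+ \not\leq \delta^-$ gives $u_{1y} > 0$.

  Suppose that $u_{2y} \leq 0$.  From $u_2^+ \not\leq \delta^-$ we get
  $f_{2z} > 0$.  From $f_2 \notin \hull{0,\ell}$ we then get $f_{2y} < 0$,
  and from $\delta^+ \not\leq u_2^-$ we get $f_{2x} > 0$.  Hence $f_2^-
  \leq u_2^-$, so $f_2$ is positive.  Moreover $\ell = u_1 + f_2$ lies in
  $\Pi$.  This makes $u_1$ an obstacle for $\ell$, a contradiction.

  Therefore $u_{2y} > 0$ and $f_2 \in \hull{0,\delta,\ell}$.  It follows
  that $a \neq \delta$, so $0$ wins $\hull{0,\mu,\ell}$.  Since $f_2 \notin
  \hull{0,\ell}$, we have $f_{2z} < \min(0,\ell_z)$, that is, $\ell_z <
  u_{1z}$ and $u_{1z} > 0$.  Let $r$ be the winner of
  \[
  \hull{u_1,\mu,\ell} = P(\mu_x,u_{1y},\ell_z) \subseteq
  \hull{0,\mu,\ell} \, .
  \]
  We have $r \neq 0$ because $r_y > 0$, and $r \neq \mu, \ell$ because
  these points are beaten by $u_1$ and $\mu$.  Thus $r$ is an obstacle
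  for $\ell$, and so $r \neq u_1$.  Consequently $r$ lies in neither
  $\hull{\mu,\ell}$ nor $\hull{u_1,\mu}$, which gives $r_y < \mu_y$ and
  $r_z < u_{1z} < \mu_z$.  The positive vector $u_1 - r$ has
  $y$-coordinate at most $0$ and $z$-coordinate at most $-f_{2z} <
  -\delta_z$.  Since $(u_1-r)^+ \not\leq \delta^-$, we have $\mu_x \leq
  r_x < u_{1x} \leq 0$.  Hence $r$ is descending and $\nu(r) < \nu(\mu)$,
  contrary to the choice of $a$.
\end{proof}

\section{Localizing and Gluing}
\label{s:gluing}

This section attaches a three-variable staircase to each four-variable
staircase and proves the gluing property.  From now until the proof of
Theorem~\ref{t:main}, the lattice $L \subset \ZZ^4$ has rank three and $L
\cap \NN^4 = \{0\}$.  Thus $L$ has finite index in the kernel of a vector
$\lambda \in \ZZ_{>0}^4$, and every polytope is finite.

Let $\Gamma$ be a staircase for $L$.  Being infinite, it contains a
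coordinate axis of $\NN^4$.  It contains only one, because any two axes
have congruent nonzero points.  Call this coordinate $t$ and the others
$x,y,z$.  The coordinates $x,y,z$ are bounded on $\Gamma$, so they are
bounded below on positive vectors.  Let $p \mapsto \bar p$ be the
projection forgetting $t$; it is injective on $L$.  If $a$ is an obstacle
for $u$, then $\bar a$ and $\bar u - \bar a$ are both bounded below, so
$u$ has only finitely many obstacles.

For $p \in \Gamma$, define $\hgt(p) := \sup\{ \tau : (\bar p, \tau) \in
\Gamma \}$, and set $\Gb := \{ \bar p : \hgt(p) = \infty \}$.  The set
$\Gamma \setminus (\Gb \times \NN)$ is finite.  Hence, for $\bar q \in
\NN^3$ and $\tau \gg 0$, we have $s(\bar q,\tau) \in \Gb \times \NN$.
Two congruent elements of $\Gb$ would lift to congruent elements of
$\Gamma$, so $\Gb$ is a staircase for the projected lattice
$\overline{L}$.  A positive vector $u$ is \define{stable} if $\hgt(u^-) =
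\infty$, that is, if $\bar u$ is positive for $\Gb$.  Otherwise it is
\define{transient}.  There are finitely many transient vectors.

\begin{lemma}
  \label{l:stable}
  If $u$ is transient, then there is a stable vector $u'$ with $\bar u'
  \leq \bar u^+$ and $u'_t > \max(u_t,0)$.
\end{lemma}

\begin{proof}
  Choose $r \in L$ such that $\bar r$ wins $\hull{0,\bar u}$ for $\Gb$.
  If $r$ belonged to $\hull{0,u}$, then it would be the winner $0$ of this
  polytope and $u$ would be stable.  Thus $r_t < \min(0,u_t)$, and we take
  $u' := u - r$.
\end{proof}

Flipping a transient vector removes nothing from $\Gb \times \NN$, so it
leaves $\Gb$ unchanged.  If $u$ is a flip of $\Gamma$ and $\bar u$ is a
flip of $\Gb$, then the formula in Proposition~\ref{p:flip}, applied to
points with large $t$-coordinate, shows that flipping $u$ changes $\Gb$
by flipping $\bar u$.  In both cases the $t$-axis stays in the staircase.

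A positive vector $u$ is \define{vertical} if $u_x, u_y \leq 0$.  The
coordinate $z$ is \define{tame} if every vertical vector has $u_t \leq
0$.  Tameness of $x$ and of $y$ is defined by permuting $x,y,z$.  By
Lemma~\ref{l:stable}, it suffices to test stable vectors, so tameness
depends only on $\Gb$.  For $u \in L$, the inequalities $u_t \leq 0$ and
$\bar\lambda \cdot \bar u \geq 0$ are equivalent.  Lemma~\ref{l:pure}
therefore gives the following.

\begin{corollary}
  \label{c:tame}
  At least one of $x$, $y$, $z$ is tame. \qed
\end{corollary}

For the rest of this section and the next, assume that $z$ is tame.
Lemma~\ref{l:stable} then shows that every vertical vector is stable.
Let $c$ be the least integer with $(0,0,c) \notin \Gb$.  The element of
$\Gb$ congruent to $(0,0,c)$ has $z$-coordinate $0$, since otherwise a
second element of $\Gb$ would be congruent to $(0,0,c-1)$.  We obtain a
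distinguished vertical vector
\[
v = (-i,-j,c,-l), \qquad i,j,l \geq 0,
\]
such that $(i,j,0,\tau)$ and $(0,0,c-1,\tau)$ lie in $\Gamma$ for all
$\tau \in \NN$.  By \eqref{eq:P}, every positive vector has $u_z > -c$.
Every vertical vector has $u_z \geq c$, with equality only for $u = v$.

\begin{lemma}
  \label{l:corner}
  No polytope won by $0$ contains points $p$ and $q$, possibly equal,
  with $p_x \leq 0$, $q_y \leq 0$, $p_z, q_z \geq 0$ and $p_t, q_t > 0$.
\end{lemma}

\begin{proof}
  Suppose that such points exist.  Tameness gives $p_y > 0$ and $q_x >
  0$.  Choose $r \in \hull{0,p,q}$ with $r_t$ maximal.  If $r_x \geq 0$,
  then $r + p \in \hull{0,p,q}$, and if $r_y \geq 0$, then $r + q \in
  \hull{0,p,q}$.  Both contradict maximality.  Hence $r$ is vertical with
  $r_t > 0$, which contradicts tameness.
\end{proof}

\begin{proposition}[Gluing]
  \label{p:glue}
  Let $b, b' \in \ZZ^4$ satisfy $b_x = b'_x$ and $b_y = b'_y$.  Suppose
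  that $P(b) \cap P(b')$ contains a point $p$ with $p_x = b_x$, a point $q$
  with $q_y = b_y$, and the winner of $P(b')$.  Then the winner of $P(b)$
  wins $P(\min\{b,b'\})$.
\end{proposition}

\begin{proof}
  Let $r$ win $P(\min\{b,b'\})$.  If $r \in P(b')$, then $r$ wins $P(b')$
  and so lies in $P(b)$.  If $r \in P(b)$, we are done.  In the remaining
  case, $r$ violates the $z$-bound of one polytope and the $t$-bound of
  the other.  Then $p - r$ and $q - r$ contradict Lemma~\ref{l:corner}.
\end{proof}

\begin{corollary}
  \label{c:height}
  Let $F \subset L$ be a finite set containing $0$ such that $0$ wins
  $\hull{F}$.  Let $p \in F$ have the least $x$-coordinate and let $q \in
  F$ have the least $y$-coordinate.  If $q$ beats $p$, then $\hgt(-\min F)
  \geq \hgt\bigl( (p-q)^- \bigr) - q_t$.
\end{corollary}

\begin{proof}
  Whenever $(p-q)^- + \tau \ee_t \in \Gamma$ with $\tau \geq 0$,
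  Proposition~\ref{p:glue} applies to $b = \min F$ and $b' = \min\{p,q\} -
  \tau \ee_t$.  It shows that $-\min\{b,b'\} \in \Gamma$.
\end{proof}

\section{Free Flips}
\label{s:free}

We now produce flips that leave $\Gb$ unchanged.  A \define{left vector}
is a positive vector $u$ with $u_x < 0 < u_y$.  An obstacle $a$ for such a
vector is \define{inner} if $a_x \geq u_x$ and $a_y > 0$.  A vector is
\define{free} if it is a transient left vector with no inner obstacle.  A
\define{step} from a left vector $u$ to a left vector $u' = u - \delta$ is
one of the following:
\begin{itemize}
\item[(S1)] $u'$ is an obstacle for $u$, and $\delta_x > 0$;
\item[(S2)] $\delta$ is an obstacle for $u$, with $\delta_x > 0$ and
  $\delta_y \leq 0$;
\item[(S3)] $\delta = v$, and $v$ is an obstacle for $u$.
\end{itemize}
In each case $\delta$ is positive.  A step of type (S3) requires $u_z >
0$, because $u'_z > -c$.

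\begin{lemma}
  \label{l:step}
  Let $u$ be a left vector such that either $u$ is free or $\bar u$ is a
  flip of $\Gb$.
  \begin{itemize}
  \item[(a)] The vector $u$ has no inner obstacle and $u_z < c$.  If $u_z
    > 0$, then $u_x < -i$.
  \item[(b)] If $u$ has an obstacle, then there is a step from $u$ to a
    free vector.
  \end{itemize}
\end{lemma}

\begin{proof}
  We first show that no obstacle $a$ for $u$ satisfies
  \begin{equation}
    \label{eq:stableObstacle} \tag{$\sharp$}
    \hgt(-\min\{0,a,u\}) = \infty, \quad \text{and either $a_y > 0$ or $u -
    a$ is stable.}
  \end{equation}
  Indeed, $u$ would be stable, so $\bar u$ would be a flip of $\Gb$.
  However, $\bar a$ is an obstacle for $\bar u$ when $u - a$ is stable.
  When $a_y > 0$, the winner of $\hull{\bar a,\bar u}$ is nonzero, and it
  differs from $\bar u$ because $a - u$ is not positive, so it is an
  obstacle for $\bar u$.

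  (a) If $u$ is stable, then an inner obstacle satisfies
  \eqref{eq:stableObstacle} by Corollary~\ref{c:height}.  Thus $u$ has no
  inner obstacle under either hypothesis.  If $u_z \geq c$, then $u - v$
  is an inner obstacle.  If $u_z > 0$ and $u_x \geq -i$, then $v$ is an
  obstacle satisfying \eqref{eq:stableObstacle}, because $(i,j,0)$ and
  $(0,0,c-1)$ lie in $\Gb$.

  (b) Suppose first that $u$ has an obstacle $a$ with $a_y > 0$, and
  choose one with $a_x$ maximal.  By part~(a), we have $a_x < u_x$.  Set
  $\Pi := \hull{0,a,u}$ and let $r$ win $\Pi \cap \{ y \geq 1 \}$.  Since
  $a$ beats $u$, we have $r \neq u$.  Hence $r$ is an obstacle for $u$, and
  $r_x = a_x$.  If the left vector $r$ has an inner obstacle $m$, then we
  glue $\Pi$ to $\hull{0,m,r}$ by Proposition~\ref{p:glue} and repeat with
  the larger polytope, which is still won by $0$.  The point $r$ is never
  chosen again, because $m$ beats it.  There are finitely many obstacles,
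  so we reach an $r$ with no inner obstacle.  If this $r$ were stable,
  then it would satisfy \eqref{eq:stableObstacle} by
  Corollary~\ref{c:height}.  Thus $r$ is free, and we have a step of type
  (S1).

  Now suppose that every obstacle has $a_y \leq 0$, and choose one with
  $a_y$ maximal.  If $a_x \leq 0$, then $a$ is vertical, so $a_z \geq c$
  and $u_z > 0$.  In this case, replace $a$ by the winner of $\hull{0,a,u}
  \cap \{ z \geq 1 \}$.  This winner is an obstacle with the same
  $y$-coordinate and with $z$-coordinate at most $c$.  We may therefore
  assume that $a_x > 0$ or $a = v$.  By part~(a), $u' := u - a$ is a left
  vector.  If it had an inner obstacle $m$, then gluing $\hull{0,a,u}$ to
  $\hull{a,a+m,u}$ would show that $a + m$ is an obstacle for $u$ with
  larger $y$-coordinate.  If $u'$ were stable, then $a$ would satisfy
  \eqref{eq:stableObstacle} by Corollary~\ref{c:height}.  Thus $u'$ is
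  free, and we have a step of type (S2) or (S3).
\end{proof}

A \define{cycle} is a nonempty closed sequence of steps between free
vectors.  Steps of types (S1) and (S2) lower the $x$-coordinate, and a
step of type (S3) raises it by $i$ while lowering the $z$-coordinate.
Hence a cycle must contain a step of type (S3), and we must have $i > 0$.
We exclude cycles in two cases.

\begin{lemma}
  \label{l:cycle1}
  If $y$ is also tame, then there is no cycle.
\end{lemma}

\begin{proof}
  Let $\mu$ be a vector of the cycle with the least $x$-coordinate.  The
  step leaving $\mu$ has type (S3), so $0 < \mu_z < c$ and it leads to $g
  := \mu - v$ with $g_z < 0$.  Since $y$ is tame, we have $g_t \leq 0$ and
  hence $\mu_t \leq 0$.  The next step, say to $u = g - \delta$, is not of
  type (S3), so $0 < \delta_x \leq i$ by the choice of $\mu$.  Comparing
  $\delta^+$ with $(i,j,0,\tau)$ in \eqref{eq:P} shows that $\delta_y > j$
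  or $\delta_z > 0$.

  Suppose that $u_z \leq 0$.  Tameness of $y$ gives $u_t \leq 0$, so $u^+ =
  u_y \ee_y$ and $g^+ = g_y \ee_y$.  If $\delta_y > 0$, then $u^+ \leq
  g^+$, so $\delta \in \hull{0,g}$ is an inner obstacle for $g$.  If
  $\delta_y \leq 0$, then $\delta^+ \leq u^-$, contrary to \eqref{eq:P}.

  Therefore $u_z > 0$, which forces $\delta_z < 0$ and $\delta_y > j$.  The
  vector $f := v + \delta$ satisfies $-i < f_x \leq 0$ and $f_y, f_z > 0$,
  so it is positive.  Since $\mu = f + u$ and $\mu_t \leq 0$, one of $f$ and
  $u$ has $t$-coordinate at least $\mu_t$.  That one lies in
  $\hull{0,\mu} = P(\mu_x,0,0,\mu_t)$ and is an inner obstacle for $\mu$, a
  contradiction.
\end{proof}

\begin{lemma}
  \label{l:cycle2}
  If $y$ is not tame, then there is no cycle.
\end{lemma}

\begin{proof}
  Assume that there is a cycle.  Since $y$ is not tame, there is a stable
  vector $g$ with $g_x, g_z \leq 0 < g_t$.  Because $i > 0$, we can choose
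  a vertical vector $n$ with $n_x < 0$ that minimizes $\varepsilon :=
  n_t/n_x \geq 0$.  Define $\psi(p) := p_t - \varepsilon p_x$.  Then
  $\psi(n) = 0$, $\psi(g) > 0$, and $\psi \leq 0$ on all vertical vectors.

  \smallskip
  \noindent\textsc{Claim 1.} \emph{If $h$ is positive and $h_y, h_z \leq 0$,
  then $\psi(h) \leq 0$.}

  Any such vector has $h_x > 0$, as $\Gamma$ contains the $t$-axis.  If
  $\psi(h) > 0$, then Lemma~\ref{l:stable} lets us assume that $h$ is
  stable.  For $\varepsilon'$ slightly larger than $\varepsilon$, the
  linear form $\varepsilon' p_x - p_t$ is negative on the three stable
  vectors $h$, $g$ and $n$.  On $L$, this form equals $w \cdot \bar p$ for
  some $w \in \RR_{>0}^3$.  This contradicts Lemma~\ref{l:pure} for $\Gb$.

  \smallskip
  \noindent\textsc{Claim 2.} \emph{We have $\varepsilon > 0$.}

  Let $\mu$ be the source of a step of type (S3) in the cycle.  The vector
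  $\mu^-$ is supported on $x$ and $t$, and $\mu^- + \tau \ee_t \notin
  \Gamma$ for some $\tau$.  Hence there is a positive $h$ with $h^+ \leq
  \mu^- + \tau \ee_t$.  By \eqref{eq:P} and Claim~1, we have $0 < h_t \leq
  \varepsilon h_x$.

  \smallskip
  \noindent\textsc{Claim 3.} \emph{If the cycle has a step of type
  \textup{(S2)} from $u$ to $u - a$, then $\psi(a) \leq 0$.}

  Suppose that $\psi(a) > 0$ and set $\Pi := \hull{0,a,u}$.  Consider $q
  \in \Pi$ with $q_y \leq 0$ and $\psi(q) > 0$.  It is not vertical, so
  $q_x, q_t > 0$, and Claim~1 gives $q_z > 0$.  It follows that $p + q \in
  \Pi$ for every $p \in \Pi$ with $p_y \geq 0$.  Choose $r \in \Pi$
  maximizing $\psi$.  Taking $q = a$ shows that $r_y < 0$ and $\psi(u)
  \leq 0$.  Thus $r_x, r_z, r_t > 0$ and $u_t \leq \varepsilon u_x < 0$.
  Since $a^+ \not\leq (u-a)^-$ can now fail only in the $z$-coordinate, we
  have $u_z > 0$.  As $u$ is transient, $(-u_x,0,0) \notin \Gb$.  The
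  vectors $g$ and $n$ are stable, so $u_x < g_x$ and $u_x < n_x$.

  If $r_x \leq -g_x$, then comparing $r^+$ with $g^- + \tau \ee_t$ in
  \eqref{eq:P} gives $r_z > -g_z$.  Since $g_y > 0$, we get $r + g \in
  \Pi$.  If $r_x > -g_x$, consider $p := r + g + n$.  We have $p_x > n_x >
  u_x$ and $p_t > n_t = \varepsilon n_x \geq u_t$.  Comparing $g^+$ with
  $n^- + \tau \ee_t$ gives $g_y + n_y > 0$, and we have $g_z + n_z > 0$
  because $n_z \geq c$.  Hence $p \in \Pi$.  Either case contradicts the
  choice of $r$.

  \smallskip
  To finish, apply Corollary~\ref{c:height} to each step from $u$ to $u' =
  u - \delta$, with $F$ consisting of $0$, $u$ and the obstacle.  Since
  $\hgt(u^-) \geq \hgt(-\min F)$, we get $\hgt(u'^{\,-}) \leq \hgt(u^-)$ for
  type (S1) and $\hgt(u'^{\,-}) \leq \hgt(u^-) + \delta_t$ for the other
  types.  All these heights are finite.  Let $d$ be the sum of the vectors
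  $\delta$ over the steps of types (S2) and (S3).  Summing around the
  cycle gives $d_t \geq 0$.  Claim~3 and $\psi(v) \leq 0$ give $\psi(d)
  \leq 0$, so $d_x \geq 0$ by Claim~2.  However, $-d$ is the sum of the
  vectors $\delta$ over the steps of type (S1), each of which has
  $\delta_x > 0$.  Hence there are no steps of type (S1), $d = 0$, and
  every $\delta$ has $\delta_y = 0$.

  Write the cycle as $u - q_0, u - q_1, \dotsc, u - q_m$ with $q_0 = q_m =
  0$.  Each $q_k$ has $y$-coordinate $0$ and wins $\hull{q_k,q_{k+1},u}$.
  Gluing these polytopes in order shows that $q_0$ wins
  $\hull{q_0,\dotsc,q_m,u}$.  Starting from $q_1$ instead shows that $q_1$
  wins the same polytope.  This is absurd, as $q_1 \neq q_0$.
\end{proof}

We can now state the central result of this section.

\begin{theorem}
  \label{t:free}
  Assume that $z$ is tame.  From any free vector, a finite sequence of
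  steps between free vectors leads to a free flip.  Every sequence of
  free flips is finite and leaves $\Gb$ unchanged.  In particular, free
  flips transform $\Gamma$ into a staircase with no free vectors.
\end{theorem}

\begin{proof}
  There are finitely many free vectors and no cycles, so
  Lemma~\ref{l:step} gives the first assertion.  A free flip is
  transient, so it fixes $\Gb$ and hence the tameness of $z$.  It lowers
  the sum of the $x$-coordinates over the finite set $\Gamma \setminus (\Gb
  \times \NN)$.
\end{proof}

\begin{example}
  Give $x,y,z,t$ the degrees $1,3,7,4$ and consider the monomial ideal
  \[
  ( x^3, \, xy, \, y^2, \, yt, \, xz, \, x^2t^2, \, xt^4, \, yz^3, \, z^4 )
  \]
  from \cite[Chapter~10]{Sturmfels}.  The positive vectors $u_1 =
  (-2,2,0,-1)$, $u_2 = (1,-1,-2,4)$ and $v = (0,0,4,-7)$ satisfy $u_1 +
  2u_2 + v = 0$, so this is not an initial ideal of $I_L$.  Here $\Gb =
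  \{(0,0,k) : 0 \leq k \leq 3\}$, the coordinate $z$ is tame, and $u_1$ is
  a free flip.  Three free flips replace the standard monomials $x^2t$,
  $xt^3$, $xt^2$ by $y^2$, $y^2z$, $y^3$ in turn.  The result is the
  lexicographic initial ideal of $I_L$. \hfill $\diamond$
\end{example}

\section{Connectedness}
\label{s:connected}

To prove Theorem~\ref{t:main}, we lift the flips of \S\ref{s:three} to
four variables.  Free flips clear the way for a left vector directly.
The vector $v$ takes more work, because it can be obstructed from two
sides.

\begin{proposition}
  \label{p:lift}
  Assume that $z$ is tame, and let $u \in L$ be such that $\bar u$ is a
  descending flip of $\Gb$.  After a sequence of flips that leave $\Gb$
  unchanged, $u$ becomes a flip.
\end{proposition}

\begin{proof}
  If $u_y > 0$, then $u$ is a left vector.  By Theorem~\ref{t:free}, we may
  assume that there are no free vectors, and then $u$ is a flip by
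  Lemma~\ref{l:step}.  Otherwise $u$ is vertical.  It equals $v$, for
  otherwise $\bar u - \bar v$ would be an obstacle for $\bar u$.  From here
  on we use only that $\bar v$ is a flip of $\Gb$, so the situation is
  symmetric in $x$ and $y$.

  We first classify the obstacles $a$ for $v$.  Set $b := v - a$.  If $b_z
  \leq 0$, then $b^+ \leq -\min\{0,a,v\}$, contrary to \eqref{eq:P}.  If
  $b_z \geq c$, then $-a = b - v$ lies in $\hull{0,b}$ and is positive,
  which is also impossible.  Hence $0 < a_z, b_z < c$, and neither $a$ nor
  $b$ is vertical.  There are two possibilities.  An obstacle of the
  \emph{first kind} has $a_x > 0$ and $a_y < -j$, so $b$ is a left vector.
  An obstacle of the \emph{second kind} has $a_y > 0$ and $a_x < -i$.

  If there is an obstacle of the first kind, then there is one for which
  $v - a$ is free.  Indeed, choose $a$ of the first kind with $a_y$
  maximal.  If $v - a$ had an inner obstacle $m$, then gluing $\hull{0,a,v}$
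  to $\hull{a,a+m,v}$ would show that $a + m$ is an obstacle for $v$.  Its
  $x$-coordinate is at least $-i$, so it is of the first kind, contrary to
  the choice of $a$.  If $v - a$ were stable, then $\bar a$ would be an
  obstacle for $\bar v$ by Corollary~\ref{c:height}.

  Next we break the symmetry.  The polytopes $P(-i,-j,0,-\tau)$ are won by
  $0$.  By Lemma~\ref{l:corner}, after possibly exchanging $x$ and $y$, we
  may assume that
  \begin{equation}
    \label{eq:side} \tag{$\dagger$}
    \text{no $p \in L$ satisfies $p_x \geq -i$, $\; -j \leq p_y \leq 0$,
    $\; p_z \geq 0$ and $p_t > 0$.}
  \end{equation}
  Using Theorem~\ref{t:free} and the previous paragraph with $x$ and $y$
  exchanged, we remove all obstacles of the second kind.  Their absence is
  equivalent to the condition
  \begin{equation}
    \label{eq:top} \tag{$*$}
    (i+\alpha, j, 0, l+\tau) \in \Gamma \quad \Longrightarrow \quad
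    (\alpha,0,c-1,\tau) \in \Gamma \qquad \text{for all $\alpha, \tau \in
    \NN$.}
  \end{equation}
  To see this, note that if \eqref{eq:top} fails, then there is a positive
  $b$ with $b^+ \leq (\alpha,0,c-1,\tau)$, and $v - b$ is an obstacle of the
  second kind.  Conversely, an obstacle $v - b$ of the second kind violates
  \eqref{eq:top} with $\alpha = b_x$ and $\tau = \max(b_t,0)$.

  It remains to remove the obstacles of the first kind while preserving
  \eqref{eq:top}.  Let $a$ be one for which $b := v - a$ is free, and set $E
  := \max \{ e : (e,j,0,l) \in \Gamma \}$.  We claim that $-b_x = i + a_x$
  exceeds $E$.  Set $\tau := \max(a_t,0)$ and $q := (i+a_x,j,0,l+\tau)$.
  Since $a^+ \leq (a_x,0,c-1,\tau)$, conditions \eqref{eq:P} and
  \eqref{eq:top} give $q \notin \Gamma$.  Hence there is a positive $h$ with
  $h^+ \leq q$.  If the claim were false, then $\Gamma$ would contain
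  $(i+a_x,j,0,l)$, and \eqref{eq:P} would give $h_t > l$.  Comparing $h^+$
  with $(i,j,0,l+\tau)$ gives $h_x > i$.  Moreover $a_t = \tau > 0$, so $b^-
  = (i+a_x,0,0,l+\tau)$, and comparing $h^+$ with $b^-$ gives $0 < h_y \leq
  j$.  Since $h_z > -c$, the vector $h + v$ contradicts \eqref{eq:side}.
  This proves the claim.

  A step of type (S3) from a vector $f$ requires $(-f_x,j,0,l) \in
  \Gamma$, and the other steps lower the $x$-coordinate.  Thus
  Theorem~\ref{t:free} leads from $b$ to a free flip $f$ with $-f_x > E$.
  Flipping $f$ removes only elements with $x$-coordinate greater than $E$.
  It adds no element $(e,j,0,\tau')$, because $f^+ \leq (e,j,0,\tau')$ would
  give $f^+ \leq (0,j,0,\tau') \in \Gamma$.  Therefore \eqref{eq:top} still
  holds.  By Theorem~\ref{t:free}, this can be repeated only finitely often,
  and at the end $v$ has no obstacle.
\end{proof}

A staircase is \define{lexicographic} if, for some ordering of the four
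coordinates, each of its elements is lexicographically smallest in its
congruence class in $\NN^4$.  Its monomial ideal is then an initial ideal
of $I_L$.

\begin{lemma}
  \label{l:descent}
  If $z$ is tame, then a sequence of flips either makes $\Gamma$
  lexicographic or lowers $\sum_{p \in \Gb} p_x$.  If $x$ is not tame at the
  start, then it is not tame at the end.
\end{lemma}

\begin{proof}
  While $\Gb$ has a descending vector, Propositions~\ref{p:three}
  and~\ref{p:lift} let us flip a descending vector $\bar u$ of $\Gb$.  If
  $u_x < 0$, then the sum drops and we stop.  If $u_x = 0$, then $u = v$, the
  sum is unchanged, and $\sum_{p \in \Gb} p_y$ drops.  In this case every new
  element of $\Gb$ has nonzero $z$-coordinate, so there is no new stable
  vertical vector and $z$ remains tame.  We may therefore continue, and
  the process terminates.

  Suppose that $h$ is stable with $h_y, h_z \leq 0 < h_t$.  The element $\bar
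  h^- \in \Gb$ has $x$-coordinate $0$, so it survives a flip with $u_x < 0$.
  A flip with $u = v$ and $i = 0$ replaces it by $\bar h^- + k \bar v$ for some
  $k \geq 0$.  Then $h - kv$ is stable and satisfies the same inequalities as
  $h$.  This proves the second assertion.

  It remains to treat the case in which $z$ is tame and $\Gb$ has no
  descending vector.  By Theorem~\ref{t:free}, we may assume that there are
  no free vectors.  It suffices to show that no positive vector has a
  negative first nonzero coordinate.  Vertical vectors are stable, so any
  such vector is a transient left vector.  Suppose that one exists, and
  choose a left vector $u$ with $(u_y,u_z)$ lexicographically minimal.  It
  has an inner obstacle $m$, and the positive vector $b := u - m$ satisfies
  $b_x \leq 0$ and $b_y < u_y$.  By minimality, $b$ is not a left vector.
  Hence $b_x = 0$ and $(b_y,b_z)$ is lexicographically greater than $(0,0)$.
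  But then the left vector $m$ contradicts the choice of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Since $H_L$ is projective, Gr\"obner degeneration joins each closed point
  to each of its monomial initial ideals by a rational curve; see
  \cite[Theorem~15.17]{Eisenbud}.  In particular, all monomial initial
  ideals of $I_L$ are joined to $I_L$.  It therefore suffices to join each
  monomial ideal on $H_L$ to an initial ideal of $I_L$.  If $L$ has rank at
  most two, then every monomial ideal on $H_L$ is such an initial ideal.
  This is immediate in rank at most one, and it is \cite[Theorem~3.1]{MT2}
  in rank two.

  Let $L$ have rank three and let $\Gamma$ be a staircase.  By
  Proposition~\ref{p:flip}, it is enough to reach a lexicographic staircase
  by flips.  As long as $x$, $y$ and $z$ are all tame, apply
  Lemma~\ref{l:descent}.  After finitely many applications, either the
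  staircase is lexicographic or some coordinate is not tame.  In the second
  case, rename that coordinate $x$.  By Corollary~\ref{c:tame}, one of the
  other two is tame, so Lemma~\ref{l:descent} applies after possibly
  exchanging $y$ and $z$.  The coordinate $x$ is still not tame afterwards,
  so we may repeat this.  The nonnegative integer $\sum_{p \in \Gb} p_x$
  cannot decrease forever, so we arrive at a lexicographic staircase.
\end{proof}

\end{document}
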